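\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Met}{\mathrm{Met}}
\newcommand{\PSC}{\mathrm{PSC}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}

\title[Invariant PSC metrics on $3$-manifolds]{A short proof of contractibility for invariant positive scalar curvature metrics on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chow and Li that the positive scalar curvature metrics on a closed three-manifold which are invariant under a compact Lie group form an empty or contractible space. The case of the trivial group, due to Bamler and Kleiner, is reproved along the way. We run a backward induction along singular Ricci flows, using deformations that do not move the region of high curvature. Spherical structures and partial homotopies are not needed.
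\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable three-manifold with a smooth action of a compact Lie group $G$. The action may reverse orientation. We write $\Met(M,G)$ for the space of $G$-invariant metrics with the $C^\infty$ topology, and $\Met_{\PSC}(M,G)$ for the subspace of those with positive scalar curvature (PSC).

For trivial $G$, Marques \cite{Mar} used Ricci flow with surgery to show that the moduli space of PSC metrics is path-connected. Bamler and Kleiner \cite{BK19} used singular Ricci flows \cite{KL,BK22} to show that the space of PSC metrics itself is contractible when nonempty. Carlotto and Li \cite{CaL} treated reflections, and Chow and Li \cite{ChL} treated all compact groups. More recently, B\"ar and Hanke \cite{BH25} proved contractibility in all dimensions, without Ricci flow, when $G$ has a normal circle subgroup with a fixed component of codimension two.

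Our purpose is to give a simpler proof of the general three-dimensional result.

\begin{theorem}[{\cite[Theorem 1.1]{ChL}}]\label{thm:main}
The space $\Met_{\PSC}(M,G)$ is nonempty exactly when $M$ is a connected sum of spherical space forms and copies of $S^2\times S^1$. In that case it is contractible.
\end{theorem}

\begin{remark}
For non-orientable $M$, apply the theorem to the action of $G\times\mathbb Z_2$ on the orientation cover. Thus $\Met_{\PSC}(M,G)$ is again empty or contractible.
\end{remark}

As in \cite{BK19,ChL}, the theorem comes from a statement about families.

\begin{theorem}\label{thm:deform}
Let $M$ be a connected sum as above. Let $(g^s)_{s\in K}$ be a continuous family in $\Met(M,G)$ over a compact metric space $K$, and suppose that $g^s$ is PSC for all $s$ in a closed set $L\subset K$. Then there is a continuous family $(h^s_u)_{s\in K,\,u\in[0,1]}$ in $\Met(M,G)$ such that $h^s_0=g^s$, and $h^s_u$ is PSC whenever $s\in L$ or $u=1$.
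\end{theorem}

The proof in \cite{ChL} follows the constructions of \cite[Sections 5--8]{BK19} and checks that each is equivariant. There the whole high curvature region is made exactly symmetric. One then builds compatible deformations of manifolds with boundary over the simplices of a triangulation of $K$, and modifies them by several kinds of moves.

We work instead with ordinary paths of metrics on whole time slices. After rescaling, the induction hypothesis is essentially that the slice at time $t$ can be deformed to a PSC metric \emph{without changing the metric where $R\ge1$}. That region is PSC already, so it need not be made symmetric or cut off. To pass to a slightly earlier time, we precede the deformation by a cut-off piece of the Ricci flow. On necks this preserves the hypothesis, because curvature increases there at a definite rate. On small closed components the decrease of volume plays the same role. The hypothesis can be lost only near the tip of a Bryant soliton, and there an explicit formula restores it. Every step is a formula in the geometry of the flow, so it commutes with isometries and is carried out for all $s$ at once.

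Several ideas are borrowed. The backward induction comes from \cite{Mar,BK19}. Making a deformation standard on a tiny ball about a tip, and then enlarging the ball radially, is the idea behind the disk removal of \cite[Section 7]{BK19}. It goes back to the surgery constructions of Gromov--Lawson \cite{GL80}, Schoen--Yau \cite{SY} and Chernysh \cite{Che}. What is new is the induction hypothesis, which makes this the only modification needed. The results on Ricci flow that we quote are stated in Section \ref{sec:flows}, and the earlier proof relies on all of them too. Our final metrics $h^s_1$ need not be conformally flat, so we do not reprove the applications to the Smale conjecture in \cite{BK19,ChL}.

Section \ref{sec:flows} recalls singular Ricci flows and constructs the cutoff. Section \ref{sec:round} describes tips and small components. Section \ref{sec:homotopy} contains the induction step, and Section \ref{sec:end} concludes. Appendix \ref{app} proves two elementary lemmas about metrics on a ball.

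\section{Equivariant singular Ricci flows}\label{sec:flows}

Until the end of Section \ref{sec:homotopy}, we fix the data of Theorem \ref{thm:deform}.

A \textbf{Ricci flow spacetime} is a four-manifold $\M$ with a submersion $\ft\colon\M\to[0,\infty)$, a vector field $\partial_\ft$ with $\partial_\ft\ft=1$, and a metric $g$ on $\ker d\ft$ with $\mathcal L_{\partial_\ft}g=-2\Ric$. Its time slices are $(\M_t,g_t)$, and $\partial\M=\M_0$. Trajectories of $\partial_\ft$ are called worldlines. The letter $R$ always denotes the scalar curvature of $g_t$. It satisfies
\begin{equation}\label{eq:R}
\partial_\ft R=\Delta R+2|\Ric|^2\ge\Delta R+\tfrac23R^2 .
\end{equation}

\begin{theorem}[Singular Ricci flows]\label{thm:flows}
There are Ricci flow spacetimes $\M^s$ with initial slices $(M,g^s)$, $s\in K$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item There is $T<\infty$ such that $\M^s_t=\emptyset$ for all $s\in K$ and $t\ge T$.
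\item The function $R$ is proper and bounded below on each $\M^s$.
\item Each isometry of $(M,g^s)$ extends uniquely to an automorphism of the spacetime $\M^s$.
\item If $s_j\to s$, there are time-preserving embeddings $\Phi_j\colon\mathcal U_j\to\M^{s_j}$ of open sets $\mathcal U_j\subset\M^s$, which eventually contain any given compact set, such that $\Phi_j^*g\to g$ and $\Phi_j^*\partial_\ft\to\partial_\ft$ in $C^\infty_{\mathrm{loc}}$.
\item If $x_j\in\M^{s_j}_{t_j}$ and $R(x_j)\to\infty$, then a subsequence of $(\M^{s_j}_{t_j},R(x_j)g_{t_j},x_j)$ converges smoothly to a pointed time slice of a $\kappa$-solution. In particular the limit is complete and PSC.
\end{enumerate}
\end{theorem}

Existence and (2) are due to Kleiner and Lott \cite[Theorem 1.3]{KL}. Property (3) is \cite[Theorem 1.3]{BK22}. Property (4) is the stability theorem of \cite{BK22}, in the form stated in \cite[Section 2]{BK23}. Property (5) combines the uniform canonical neighborhood and noncollapsing properties (\cite[Theorem 1.3]{KL}, \cite[Section 2]{BK23}) with the compactness of $\kappa$-solutions \cite[Section 11]{P1}. Property (1) is the finite extinction theorem of Perelman \cite{P3} and Colding--Minicozzi \cite{CM}, in its form for singular flows; see the preliminaries in \cite[Section 3]{BK19}. We use nothing else from \cite{BK19}.

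\begin{theorem}[Brendle {\cite[Theorem 1.3]{Bre}}]\label{thm:brendle}
A noncompact three-dimensional $\kappa$-solution is, up to scaling, a round cylinder, a quotient of one, or the Bryant soliton.
\end{theorem}

By (3), $G$ acts on each $\M^s$ by automorphisms. In (4), a subsequence of $\Phi_j|_M$ converges smoothly to an isometry of $g^s$. Composing with an automorphism from (3), we may assume along this subsequence that $\Phi_j|_M\to\mathrm{id}$. We then call the $\Phi_j$ \textbf{comparison maps}, and we write $x_j\to x$ if $\Phi_j^{-1}(x_j)\to x$.

\begin{definition}
A family of smooth tensors $h^s_u$ on $\M^s_t$ is \textbf{continuous} if $\Phi_j^*h^{s_j}_{u_j}\to h^s_u$ in $C^\infty_{\mathrm{loc}}$ whenever $(s_j,u_j)\to(s,u)$ and the $\Phi_j$ are comparison maps.
\end{definition}

For $t=0$ this implies continuity in the usual sense.

\begin{lemma}\label{lem:compact}
If $s\in L$, then $R>0$ on $\M^s$. Every sequence $x_j\in\M^{s_j}$, $s_j\in K$, on which $R$ is bounded above has a convergent subsequence.
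\end{lemma}

\begin{proof}
For any constant $C$, each component of $\{R<C\}\subset\M^s$ meets $\M^s_0$. Otherwise, by properness, $R+\varepsilon\ft$ would attain an interior minimum on that component for small $\varepsilon>0$. At the minimum $\partial_\ft R=-\varepsilon$ and $\Delta R\ge0$, contradicting \eqref{eq:R}. Taking $C=\min_{\M^s_0}R$ gives the first claim.

For the second, let $R(x_j)<C$, and pass to a subsequence with $s_j\to s$ and comparison maps $\Phi_j$. The set $E=\{R\le C+1\}\subset\M^s$ is compact. For large $j$, the set $\Phi_j(E)\cap\{R<C\}$ is open and closed in $\{R<C\}\subset\M^{s_j}$ and contains all of its points at time $0$. So it is all of $\{R<C\}$, and $x_j\in\Phi_j(E)$.
\end{proof}

From now on we replace each $g^s$ by $\Lambda g^s$ and rescale the flows parabolically. The constant $\Lambda\ge1$ will be chosen last.

\begin{lemma}\label{lem:bounds}
On $\{R\le5\}$ the injectivity radius of the slices is bounded below and each $|\nabla^k\Rm|$ is bounded above, uniformly in $s$ and $\Lambda$.
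\end{lemma}

\begin{proof}
Before rescaling, these bounds hold at every point at the scale $\max(R,1)^{-1/2}$. Indeed, a sequence of counterexamples would subconverge, by Lemma \ref{lem:compact} or Theorem \ref{thm:flows}(5). After rescaling, this scale is at least $5^{-1/2}$ on $\{R\le5\}$.
\end{proof}

The evolution equations now bound the time derivatives of curvature as well. So the following holds for all sufficiently small $\theta\in(0,\frac1{10})$, independently of $s$, $t$ and $\Lambda$. The worldlines through
\[
\Omega=\{R<4\}\cap\M^s_t
\]
exist on $[t,t+\theta]$, the value of $R$ changes by less than $\frac14$ along them, and their endpoints cover $\{R\le3\}\cap\M^s_{t+\theta}$. We use these worldlines to identify $\Omega$ with a subset of each of the slices. A superscript $+$ denotes the value of a function at time $t+\theta$.

Put $\eta=\theta/10$. We call $x$ a \textbf{neck point} if $|\nabla R|\le\eta$ and $|\Delta R|\le\eta$ on the ball $B(x,1)$ in its slice, and we set
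\[
F=\{R\ge2\}\cup\{\text{neck points with }R\ge1-\eta\}.
\]

\begin{lemma}[Cutoff]\label{lem:cutoff}
If $\theta$ is small enough, independently of $\Lambda$, then for each $t$ there is a continuous family of $G$-invariant functions $\chi_0\colon\M^s_t\to[0,1]$ with
\[
\chi_0=1\ \text{ on }\Omega\cap\{R^+\le1\},\qquad \chi_0=0\ \text{ on }F,\qquad |\nabla\chi_0|+|\nabla^2\chi_0|\le C .
\]
The constant $C$ does not depend on $s$, $t$, $\theta$ or $\Lambda$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,\frac14)$ small compared with the bounds of Lemma \ref{lem:bounds}. In particular, when $R(x)\le4$, the injectivity radius at $x$ exceeds $4\sigma$ and $|R-R(x)|<\frac14$ on $B(x,4\sigma)$. Let $\psi\colon\mathbb R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\eta,\infty)$. Let $m\ge0$ be smooth, equal to $1$ near $0$ and supported in $[0,\sigma)$. On $\{R<3\}$ define
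\[
\beta(x)=\max_{d(x,y)\le\sigma}\psi(R^+(y)),\qquad
\chi_0(x)=\frac{\int m(d(x,y))\,\beta(y)\,dy}{\int m(d(x,y))\,dy},
\]
and set both functions equal to zero elsewhere. Then $\chi_0=1$ where $R^+\le1$.

Suppose $\chi_0(x)>0$. There is a point $y$ with $d(x,y)\le2\sigma$ and $R^+(y)<1+\eta$. Hence $R(x)<\frac32+\eta<2$. If $x$ were a neck point with $R(x)\ge1-\eta$, we would have $R(y)\ge1-2\eta$, and so $\partial_\ft R(y)\ge\frac12$ by \eqref{eq:R}. Since $\partial_\ft^2R$ is bounded, this would give
\[
R^+(y)\ge1-2\eta+\tfrac12\theta-C\theta^2\ge1+\eta
\]
for small $\theta$, a contradiction. So $\chi_0$ vanishes on $F$.

Derivatives of $\chi_0$ fall only on the smooth kernel $m(d(x,y))$. Thus $\chi_0$ is smooth, and the stated bound follows from Hessian and volume comparison. Under comparison maps $\beta$ converges uniformly and the kernel converges smoothly, so the family is continuous. It is invariant by construction.
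\end{proof}

We now fix $\theta$ so small that this lemma holds and that the estimate \eqref{eq:close} below has the consequence stated there. The constant in that estimate depends only on Lemmas \ref{lem:bounds} and \ref{lem:cutoff}.

\section{Equivariant rounding of tips}\label{sec:round}

\subsection{The model}
Write the Bryant soliton as $\bar g=dr^2+\varphi(r)^2g_{S^2}$, normalized so that its scalar curvature $\bar R$ equals $1$ at the tip $r=0$. We use the following standard facts; see \cite{Bry} and \cite[Appendix B]{BK22}. One has $0<\varphi'\le1$. The tip is the only critical point of $\bar R$, and it is a nondegenerate maximum. As $r\to\infty$ we have $\bar R\to0$, $\varphi'\to0$ and $\bar R\varphi^2\to2$, and the metric rescaled by its curvature converges smoothly to a round cylinder.

The metric $q^{-1}\bar g$ has scalar curvature $q\bar R$. For $q_0>2$ define $r_1<r_2$ by $q_0\bar R(r_i)=1-i\eta/3$. We fix $q_0$ so large that two conditions hold. First,
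\begin{equation}\label{eq:modelneck}
\begin{gathered}
\text{if $q\ge q_0-1$ and $q\bar R(x)\le3$, then the metric $q^{-1}\bar g$}\\
\text{satisfies $|\nabla R|,|\Delta R|\le\eta/2$ on $B(x,2)$.}
\end{gathered}
\end{equation}
Second,
\begin{equation}\label{eq:mass}
\varphi(r_2)\bigl(1-\varphi'(r_2)^2\bigr)>\varphi(r_1).
\end{equation}
The latter is possible because $\varphi(r_2)^2/\varphi(r_1)^2\to(3-\eta)/(3-2\eta)>1$ as $q_0\to\infty$. We also fix $q_1>q_0$ with $q_1\bar R(r_1)<1$.

The radial coordinate $|x|=\exp\int_{r_1}^r dr/\varphi$ identifies the soliton with
\[
(\mathbb R^3,\ \bar g=w^4\,dx^2),
\]
where $w$ is smooth, positive and radial. Let $B_\rho$ denote the closed Euclidean ball of radius $\rho$ about the origin. Then $\{r\le r_1\}=B_1$, and $\{r\le r_2\}=B_\mu$ for some $\mu>1$.

\subsection{Tips and small components}
Let $v(x)\in(0,\infty]$ be the volume of the component of the time slice containing $x$. Let $V$ be a large constant.

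\begin{definition}
A point $p\in\M^s_t$ is a \textbf{tip} if, at $p$,
\[
\nabla R=0,\qquad \Ric\ge\tfrac14Rg,\qquad \tfrac18\le R\le2q_1,\qquad v\ge V/2 .
\]
We write $q=R(p)$. A \textbf{chart} at $p$ is a map $\exp_p\circ I\circ(\exp^{\bar g}_0)^{-1}\colon B_{3\mu}\to\M^s_t$, where $I\colon(T_0\mathbb R^3,q^{-1}\bar g)\to T_p\M^s_t$ is a linear isometry. We write $B_\rho(p)$ for the image of $B_\rho$.
\end{definition}

Two charts at $p$ differ by an element of $O(3)$, and $G$ carries charts to charts. Hence any $O(3)$-equivariant operation performed in the charts is well defined and commutes with $G$.

\begin{lemma}\label{lem:tips}
Given $\delta>0$, the following hold once $V$ and $\Lambda$ are both sufficiently large.
\begin{enumerate}[label=(\alph*)]
\item Each tip is a nondegenerate critical point of $R$ at which $\Ric>\frac14Rg$. Its charts are well-defined embeddings, in which $g_t$ is $\delta$-close to $q^{-1}\bar g$ in $C^2$. Charts at distinct tips have disjoint images.
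\item Let $p$ be a tip. If $q\le q_1$, then $R<1$ on $B_\mu(p)\setminus B_1(p)$. If $q\le\frac12$, then $R<1$ on $B_\mu(p)$. If $q\ge q_0$, then $B_\mu(p)\subset F$.
\item A point outside $F$ with $R\ge1$ and $v\ge V$ lies in $B_1(p)$ for a tip $p$ with $\frac12\le q\le q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider counterexamples with $V_j,\Lambda_j\to\infty$, based at the tip in (a) and (b), and at the given point in (c). At the base points $R\in[\frac18,2q_1]$, so the curvature before rescaling tends to infinity. By Theorem \ref{thm:flows}(5) the pointed slices subconverge. The limit is noncompact because $v\to\infty$, so Theorem \ref{thm:brendle} applies.

If the base points are tips, then $\Ric>0$ and $\nabla R=0$ at the limit point. So the limit is a Bryant soliton based at its tip, and the charts converge to the standard one. A second tip at bounded distance would converge to the same critical point, which nondegeneracy forbids. This gives (a) for large $j$. The first two assertions of (b) are strict inequalities that hold in the model. For the third, note that $q\bar R\ge1-2\eta/3$ on $B_\mu$ when $q\ge q_0$, and apply \eqref{eq:modelneck} where $q\bar R\le3$.

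In (c) the base points have $1\le R<2$ and are not neck points. So the limit is not locally cylindrical, and by \eqref{eq:modelneck} it is $q^{-1}\bar g$ with $1\le q<q_0-1$. The limit point has $q\bar R\ge1$, so it lies in the interior of $B_1$. The nondegenerate critical point of the limit yields the required tip for large $j$.
\end{proof}

\begin{lemma}\label{lem:small}
Given $V$, there is $c\in(0,1)$ such that the following holds for all large $\Lambda$. If $R(x)<5q_1$ and $v(x)\le3V$, then $c\le R\le c^{-1}$ on the component of the slice containing $x$. Moreover, on $\{R<5q_1\}$ the function $\min(v,3V)$ is continuous under convergence $x_j\to x$, and $\partial_\ft v\le-cv$ where $v<3V$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails at points $x_j$, with $c=1/j$ and $\Lambda_j\to\infty$. Before rescaling $v(x_j)\to0$, and so $R(x_j)\to\infty$ by Lemma \ref{lem:compact}. The scale-invariant quantity $R(x_j)^{3/2}v(x_j)$ is bounded. Hence the limit given by Theorem \ref{thm:flows}(5) has finite volume, and it is compact by Theorem \ref{thm:brendle}. Thus $R/R(x_j)$ lies between fixed positive constants on the component of $x_j$, and $R(x_j)^{3/2}v(x_j)$ has a positive limit. In the rescaled flows $v(x_j)\le3V$, so $R(x_j)$ is bounded below by a positive constant. It is also bounded above, and we have a contradiction.

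Now let $x_j\to x$ in $\{R<5q_1\}$, and let $N$ be the component of the slice containing $x$. The worldlines and comparison maps embed any compact subset of $N$ almost isometrically into the component containing $x_j$, for large $j$. If $v(x)<3V$ or $\liminf v(x_j)<3V$, it follows that $R\le c^{-1}$ on $N$. Then $N$ is compact by properness, its image is a whole component, and $v(x_j)\to v(x)$. This proves continuity. Finally, $\partial_\ft v=-\int_NR\le-cv$ where $v<3V$.
\end{proof}

\subsection{Rounding}
Call a tip \textbf{active} if $\frac14\le q\le q_1$ and $v\ge V$. Let $\omega(q,v)\in[0,1]$ be a continuous function of $q$ and $\min(v,V)$ which equals $1$ in this range, and which vanishes unless $\frac18<q<2q_1$ and $v>V/2$. Let $\xi$ be a radial cutoff equal to $1$ on $B_{2\mu}$ and supported in the interior of $B_{3\mu}$. Define
\[
k_t=\omega(q,v)\,\xi\cdot(q^{-1}\bar g-g_t)
\]
in the chart of each tip, and $k_t=0$ elsewhere. Put $\hat g_t=g_t+k_t$.

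We fix $\delta$ so small that Lemma \ref{lem:tips}(a) implies
\begin{equation}\label{eq:k}
|k_t|_{C^2(g_t)}\le\theta,\qquad g_t+\lambda k_t\text{ is PSC on every chart for all }\lambda\in[0,1].
\end{equation}
Then we fix $V$, and finally $\Lambda$, so that Lemmas \ref{lem:tips} and \ref{lem:small} hold and $R<\frac18$ at time $0$. Thus $\hat g_0=g_0$, and $\hat g_t=q^{-1}\bar g$ on $B_{2\mu}(p)$ for every active tip $p$. Set
\[
V_1=e^{c\theta/2}V,\qquad V_2=e^{c\theta}V<3V .
\]

For each $t$, the metrics $\hat g_t$ are $G$-invariant and form a continuous family. Indeed, by Lemmas \ref{lem:compact} and \ref{lem:small}, every sequence of tips subconverges to a tip. Conversely, let $s_j\to s$. By the implicit function theorem, each tip of $\M^s_t$ with $\frac18<q<2q_1$ and $v>V/2$ is the limit of tips of $\M^{s_j}_t$, which are unique for large $j$. Suitable charts converge as well. At the remaining tips $\omega=0$.

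\section{Equivariant stationary homotopies}\label{sec:homotopy}

\begin{definition}
A \textbf{homotopy at time $t$} is a continuous family of $G$-invariant metrics $h^s_u$ on $\M^s_t$, for $s\in K$ and $u\in[0,1]$, such that $h^s_0=\hat g_t$, and $h^s_u$ is PSC whenever $s\in L$ or $u=1$. It is \textbf{stationary} on a set if $h^s_u=h^s_0$ at all points of that set for all $u$.
\end{definition}

We drop the superscript $s$. The functions $R$ and $v$ and the set $F$ still refer to the Ricci flow. Our induction hypothesis is stationarity on
\[
S=\{R\ge1\}\cup\{v\le V\}.
\]

\begin{proposition}[Moving backward in time]\label{prop:back}
If there is a homotopy at time $t+\theta$ that is stationary on $S$, then there is a homotopy at time $t$ that is stationary on $F\cup\{v\le V_1\}$.
\end{proposition}

\begin{proof}
For $i=1,2,3$, fix a smooth function $\alpha_i\colon[0,1]\to[0,1]$ which is $0$ for $\lambda\le\frac{i-1}3$ and $1$ for $\lambda\ge\frac i3$. On $\Omega$, the metrics
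\[
\gamma_\lambda=g_{t+\theta\alpha_2(\lambda)}+(1-\alpha_1(\lambda))\,k_t+\alpha_3(\lambda)\,k_{t+\theta}
\]
run from $\hat g_t$ to $g_t$, then to $g_{t+\theta}$, and then to $\hat g_{t+\theta}$. Let $\chi=f(v)\chi_0$, where $f$ is continuous with values in $[0,1]$, and $f=0$ for $v\le V_1$ and $f=1$ for $v\ge V_2$. Note that $f(v)$ is locally constant on each slice. Define
\[
\gamma_{u\chi}(x)=\gamma_{u\chi(x)}(x)\quad\text{on }\Omega,\qquad \gamma_{u\chi}=\hat g_t\quad\text{elsewhere}.
\]
These are smooth metrics, since $\chi=0$ on $\{R\ge2\}$. By Lemmas \ref{lem:bounds} and \ref{lem:cutoff} and by \eqref{eq:k},
\begin{equation}\label{eq:close}
|\gamma_{u\chi}-g_t|_{C^2(g_t)}\le C\theta\quad\text{on }\Omega .
\end{equation}
As $\theta$ is small, $\gamma_{u\chi}$ is PSC on $\Omega\cap\{R\ge\frac14\}$. We claim that
\begin{equation}\label{eq:psc}
\gamma_{u\chi}\text{ is PSC at $x$ if $R(x)\ge\tfrac14$, or $s\in L$, or $v(x)\le V_2$.}
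\end{equation}
Outside $\Omega$ this follows from \eqref{eq:k}, so let $R(x)<\frac14$. Then $\chi_0=1$ near $x$, and $\gamma_{u\chi}$ agrees near $x$ with a single metric $\gamma_\lambda$. If $s\in L$ or $v(x)\le V_2$, then $R>0$ along the worldline of $x$ on $[t,t+\theta]$, by Lemma \ref{lem:compact} or Lemma \ref{lem:small} respectively. By \eqref{eq:k}, every $\gamma_\lambda$ is then PSC at $x$. This proves \eqref{eq:psc}.

Let $h_u$ be the given homotopy. The new one is the concatenation of
\[
(\gamma_{u\chi})_{u\in[0,1]}\qquad\text{and}\qquad \bigl(h'_u=\gamma_\chi+h_u-\hat g_{t+\theta}\bigr)_{u\in[0,1]}.
\]
Here $h_u-\hat g_{t+\theta}$ vanishes outside the open set $O=\{R^+<1,\ v^+>V\}$. This set is relatively compact in $\Omega$, so the difference extends by zero to $\M^s_t$. By Lemma \ref{lem:small}, $v\le V_2$ implies $v^+\le V$ on $\Omega$. Hence $\chi=1$ on $O$. Therefore $h'_u=h_u$ on $O$ and $h'_u=\gamma_\chi$ off $O$. So $h'_u$ is a metric, and its scalar curvature is that of $h_u$ on $\overline O$ and that of $\gamma_\chi$ elsewhere.

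By \eqref{eq:psc}, the whole path is PSC when $s\in L$. For arbitrary $s$, it also shows that $h'_1$ is PSC except possibly at points with $R<\frac14$ and $v>V_2$. Near such a point $\chi=1$, so $h'_1=h_1$ is PSC there too. The new family is continuous and invariant, and it is stationary where $\chi=0$.
\end{proof}

\begin{proposition}[Restoring stationarity at the tips]\label{prop:cap}
If there is a homotopy at time $t$ that is stationary on $F\cup\{v\le V_1\}$, then there is one that is stationary on $S$.
\end{proposition}

\begin{proof}
Let $h_u$ be the given homotopy. Outside the balls $B_\mu(p)$ about the active tips, the new homotopy is the constant path followed by $h_u$. At an active tip we work in a chart and multiply all metrics by $q$, so that $h_0=\bar g$ on $B_{2\mu}$.

\smallskip\noindent\textbf{Step 1. The formula.}
Consider the metrics $h_u|_{B_1}$, for all charts at all active tips and all $(s,u)$ with $s\in L$ or $u=1$. They form a compact set $\mathcal K$ of PSC metrics, because a sequence of active tips subconverges to an active tip. For this set, Lemma \ref{lem:point} gives $\varepsilon$ and maps $D_\lambda$. For this $\varepsilon$, Lemma \ref{lem:bubble} gives $a_0$ and functions $w_a$.

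Choose continuous functions $\lambda_1(q),\lambda_2(q)\in[0,1]$ and $A_1(q),A_2(v)\in[a_0,1]$ with
\begin{align*}
\lambda_1(\tfrac14)&=0, & \lambda_1&=1\ \text{ for }q\ge\tfrac13,\\
\lambda_2&=0\ \text{ for }q\le\tfrac13, & \lambda_2&=1\ \text{ for }q\ge\tfrac12,\\
A_1&=a_0\ \text{ for }q\le q_0, & A_1(q_1)&=1,\\
A_2(V)&=1, & A_2&=a_0\ \text{ for }v\ge V_1,
\end{align*}
and put $A=\max(A_1,A_2)$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[\mu,\infty)$. For $a\in[a_0,1]$ set
\[
\tilde h_u=D_{\lambda_1}(h_u),\qquad
b_a=\bigl((1-\lambda_2)w+\lambda_2w_a\bigr)^4dx^2,\qquad
\Psi_a(x)=a^{\lambda_2\zeta(|x|)}x .
\]
Each $b_a$ is PSC, since $w$ and $w_a$ are strictly superharmonic. Each $\Psi_a$ is a diffeomorphism which is the identity outside $B_\mu$. The new path is
\begin{equation}\label{eq:path}
\Psi_a^*b_a\quad(a\text{ from $1$ to }A),\qquad\text{followed by}\qquad
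\Psi_A^*\bigl(\tilde h_u+b_A-\bar g\bigr)\quad(0\le u\le1),
\end{equation}
each part being parametrized linearly over half of the unit interval. It starts at $\bar g$, and its two parts match because $\tilde h_0=\bar g$. Outside $B_\mu$ it is the constant path followed by $h_u$. The formula is $O(3)$-equivariant, so the result is $G$-invariant.

\smallskip\noindent\textbf{Step 2. Positivity.}
At least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\lambda_2=0$. Then $b_A=\bar g$.
\item $A>a_0$. Then $q>q_0$ or $v<V_1$. By Lemma \ref{lem:tips}(b) and the hypothesis, $h_u$ is stationary on $B_\mu$. Hence $\tilde h_u=h_u=\bar g$ on $B_\mu$.
\item $\lambda_2>0$ and $A=a_0$. Then $\lambda_1=1$, so $\tilde h_u=\bar g$ on $B_\varepsilon$. The interior of this ball contains the support of $b_A-\bar g$.
\end{enumerate}
In each case $\tilde h_u+b_A-\bar g$ agrees near every point with $\tilde h_u$ or with $b_A$. So it is a metric, and it is PSC if $s\in L$ or $u=1$. The first part of \eqref{eq:path} is always PSC on $B_\mu$.

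\smallskip\noindent\textbf{Step 3. Continuity.}
As $s$ varies, tips move continuously, and a tip can become or cease to be active only at $q=\frac14$, $q=q_1$ or $v=V$. In the first case $\lambda_1=\lambda_2=0$. In the other two $A=1$ and (ii) applies. In all three, \eqref{eq:path} is just the constant path followed by $h_u$. So the new family is continuous.

\smallskip\noindent\textbf{Step 4. Stationarity.}
Suppose $q\ge\frac12$. Then $\lambda_2=1$, and $\Psi_a^*b_a=\bar g$ on $B_1$ by Lemma \ref{lem:bubble}(2). By (ii) or (iii), $\tilde h_u=\bar g$ on $B_A=\Psi_A(B_1)$. Hence \eqref{eq:path} is stationary on $B_1$.

Now let $x\in S$. If $v(x)\le V$, then by Step 3 the path on the component of $x$ has only been reparametrized, so it is still stationary. Otherwise $R(x)\ge1$ and $v(x)>V$. If $x\in B_\mu(p)$ for an active tip $p$, then $x\in B_1(p)$ and $q>\frac12$ by Lemma \ref{lem:tips}(b), and we have just treated this case. If not, then $x\in F$ by Lemma \ref{lem:tips}(c), and again the path at $x$ has only been reparametrized.
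\end{proof}

\section{Equivariant contractibility}\label{sec:end}

\subsection{Proof of Theorem \ref{thm:deform}}
By Theorem \ref{thm:flows}(1), there is an integer $n$ such that all the slices $\M^s_{n\theta}$ are empty. The empty family is a homotopy at time $n\theta$ that is stationary on $S$. Applying Propositions \ref{prop:back} and \ref{prop:cap} alternately, $n$ times each, we obtain a homotopy at time $0$. It starts at $\hat g_0=\Lambda g^s$. Dividing by $\Lambda$ gives the required family. \qed

\begin{remark}
One can preserve PSC on the whole open set $U=\{s:g^s\text{ is PSC}\}$. The metrics over $\overline U$ have nonnegative scalar curvature and are not flat, so a short Ricci flow of the family makes them PSC. Then apply the theorem with $L=\overline U$. The resulting deformation can be made constant over any given compact subset of $U$: replace $u$ by $f(s)u$, where $f\colon K\to[0,1]$ is continuous, vanishes on that subset and equals $1$ off $U$. This gives all four assertions of \cite[Theorem 1.2]{ChL} for compact families.
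\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
A closed orientable three-manifold with a PSC metric is a connected sum of spherical space forms and copies of $S^2\times S^1$ \cite{GL83,P2}. Suppose conversely that $M$ is such a sum.

The space $\Met(M,G)$ is convex, and it is nonempty by averaging. Theorem \ref{thm:deform} with $K$ a point and $L=\emptyset$ shows that $\Met_{\PSC}(M,G)\ne\emptyset$.

Any map $S^k\to\Met_{\PSC}(M,G)$, $k\ge0$, extends to a map $D^{k+1}\to\Met(M,G)$. Apply Theorem \ref{thm:deform} with $(K,L)=(D^{k+1},S^k)$. The original map is homotopic in $\Met_{\PSC}(M,G)$ to $(h^s_1)_{s\in S^k}$, and this extends over the disk through PSC metrics. So $\Met_{\PSC}(M,G)$ is weakly contractible. It is an open subset of the Fr\'echet space of invariant symmetric $2$-tensors, and hence it is contractible \cite[Theorem 15 and its corollary]{Pal}. \qed

\appendix
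\section{Two equivariant constructions on a ball}\label{app}

Throughout, $\bar g=w^4dx^2$ is the Bryant soliton in the coordinates of Section \ref{sec:round}.

\subsection{Standardizing a metric near the origin}
The first lemma is an instance of local flexibility; compare \cite{BH22,BH25}. The proof uses Moser's trick and a logarithmic cutoff.

\begin{lemma}\label{lem:point}
Let $\mathcal K$ be a compact set of PSC metrics on $B_1$. There are $\varepsilon\in(0,1)$ and $O(3)$-equivariant maps $D_\lambda\colon\Met(B_1)\to\Met(B_1)$, jointly continuous in $\lambda\in[0,1]$ and the metric, such that:
\begin{enumerate}[label=(\arabic*)]
\item $D_0(h)=h$, $D_\lambda(\bar g)=\bar g$, and $D_\lambda(h)=h$ outside $B_{1/2}$;
\item $D_1(h)=\bar g$ on $B_\varepsilon$;
\item $D_\lambda(h)$ is PSC for all $h\in\mathcal K$.
\end{enumerate}
\end{lemma}

By (1), $D_\lambda$ also acts on metrics on larger balls.

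\begin{proof}
We first match $1$-jets at the origin. Let $\mathcal P$ be the space of polynomial vector fields of degree at most $2$ that vanish at $0$, with an $O(3)$-invariant inner product. For any metric $h$, the linear map sending $X\in\mathcal P$ to the $1$-jet of $\mathcal L_Xh$ at $0$ is onto the $1$-jets of symmetric tensors. Indeed, this is a statement about $2$-jets of vector fields, so we may check it in normal coordinates for $h$. There the $1$-jet of a tensor $E$ is attained by
\[
X_i=\tfrac12E_{ij}(0)x^j+\tfrac14(\partial_jE_{ik}+\partial_kE_{ij}-\partial_iE_{jk})(0)\,x^jx^k .
\]

Put $h_\lambda=\bar g+\lambda(h-\bar g)$. Let $X_\lambda\in\mathcal P$ be the solution of least norm of
\[
\mathcal L_{X_\lambda}h_\lambda=\bar g-h+O(|x|^2).
\]
Multiply $X_\lambda$ by a fixed radial cutoff which equals $1$ near $0$ and is supported in $B_{1/2}$, and let $\psi_\lambda$ be the flow of the resulting time-dependent field. It depends continuously and equivariantly on $h$, and it is the identity if $h=\bar g$. We have $\frac{d}{d\lambda}\psi_\lambda^*h_\lambda=O(|x|^2)$. So $h^*=\psi_1^*h$ satisfies $h^*-\bar g=O(|x|^2)$.

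Let $\xi_n(x)=\xi_*(-\frac1n\log|x|)$, where $\xi_*\colon\mathbb R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then
\[
|x|\,|\partial\xi_n|+|x|^2|\partial^2\xi_n|\le C/n .
\]
Define $D_\lambda(h)$ by concatenating the paths $\psi_\lambda^*h$ and $h^*+\lambda\xi_n(\bar g-h^*)$. Properties (1) and (2) hold with $\varepsilon=e^{-2n}$.

For (3), we need only consider the second path at points with $|x|\le e^{-n}$. Its $2$-jet at $x$ differs by $O(1/n)$ from the $2$-jet at $0$ of $(1-\tau)h^*+\tau\bar g$, where $\tau$ is the constant $\lambda\xi_n(x)$. This estimate is uniform in $h\in\mathcal K$. For a fixed $1$-jet, scalar curvature is an affine function of the second derivatives. So the latter metric has scalar curvature $(1-\tau)R_h(0)+\tau$ at $0$, which has a positive lower bound on $\mathcal K$. Thus (3) holds for large $n$.
\end{proof}

\subsection{Inserting a copy of the cap}
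Recall that $W^4dx^2$ is PSC exactly when $\Delta W<0$ for the Euclidean Laplacian. The second lemma is a conformal form of the connected sum construction \cite{GL80,SY}.

\begin{lemma}\label{lem:bubble}
For each $\varepsilon\in(0,1)$ there are $a_0\in(0,\varepsilon)$ and a continuous family $(w_a)_{a\in[a_0,1]}$ of smooth positive radial functions on $\mathbb R^3$, with $\Delta w_a<0$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $w_1=w$;
\item $w_a(x)=a^{-1/2}w(x/a)$ on $B_a$, so that $x\mapsto ax$ is an isometry from $(B_1,\bar g)$ to $(B_a,w_a^4dx^2)$;
\item $w_a-w$ is supported in the interior of $B_\mu$, and $w_{a_0}-w$ in the interior of $B_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\rho=|x|$, a radial function satisfies $\Delta W=(\rho W)''/\rho$. Put $w^{(a)}(x)=a^{-1/2}w(x/a)$ and
\[
U(\rho)=\rho w,\qquad U_a(\rho)=\rho w^{(a)}=\sqrt a\,U(\rho/a).
\]
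On $(0,\infty)$ we have $U>0$ and $U''<0$, and $U(0)=0$. Hence $U'>0$ and $U-\rho U'>0$. Since $dr=w^2d\rho$, the warping function satisfies
\begin{equation}\label{eq:warp}
\varphi=\frac{U^2}{\rho},\qquad \frac{d\varphi}{dr}=\frac{2\rho U'}{U}-1,\qquad
\varphi\Bigl(1-\Bigl(\frac{d\varphi}{dr}\Bigr)^2\Bigr)=4U'(U-\rho U').
\end{equation}

Let $a\le1$ and $\ell>a$. There is a smooth function on $(0,\infty)$ with negative second derivative, equal to $U_a$ near $(0,a]$ and to $U$ near $[\ell,\infty)$, provided that
\begin{equation}\label{eq:slopes}
U_a'(a)>\frac{U(\ell)-U_a(a)}{\ell-a}>U'(\ell).
\end{equation}
Indeed, one then chooses its derivative on $[a,\ell]$ with negative slope, the given germs at the ends, and the required integral. The function is positive by concavity.

The first inequality in \eqref{eq:slopes} always holds, because
\[
U_a(a)+(\ell-a)U_a'(a)>U_a(\ell)\ge U(\ell).
\]
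Here we used concavity and the fact that $\varphi=U^2/\rho$ is increasing. The second inequality reads
\[
\sqrt a\,U(1)<\bigl(U(\ell)-\ell U'(\ell)\bigr)+aU'(\ell).
\]
For $\ell=\varepsilon$ it holds when $a=a_0$ is small enough. For $\ell=\mu$ it holds for every $a$. Indeed, by the arithmetic--geometric mean inequality, \eqref{eq:warp} and \eqref{eq:mass}, the square of the right side is at least
\[
a\,\varphi(r_2)\bigl(1-\varphi'(r_2)^2\bigr)>a\,\varphi(r_1)=a\,U(1)^2 .
\]

Dividing by $\rho$, we obtain for each single $a\in[a_0,1]$ a function $W$ with the required properties, which equals $w^{(a)}$ near $B_a$. For $a=1$ we take $W=w$. Let $\xi$ be a radial cutoff equal to $1$ near $B_a$ and supported in the interior of $B_\mu$. For $a'$ near $a$, the function $W+\xi\,(w^{(a')}-w^{(a)})$ is positive and strictly superharmonic, satisfies (2) for $a'$, and differs from $w$ on a compact subset of the interior of $B_\mu$. These conditions are convex. So we can patch the local families with a partition of unity on $[a_0,1]$, chosen so that at each endpoint only the solution constructed for that endpoint contributes.
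\end{proof}

\end{document}
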